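# Disentangling genuine from matter-induced CP violation at a single baseline

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Disentanglement Theorem of Bernabéu and Segarra identifies the genuine part of the neutrino CP asymmetry by its parity in the baseline $L$, which an experiment cannot scan. We prove that the energy spectra at one baseline confine this part to an explicit interval that contains no oscillation parameter. Let $R$ and $\bar R$ be the $\nu_\mu\to\nu_e$ and $\bar\nu_\mu\to\bar\nu_e$ probabilities integrated above any threshold with weight $E^{-n}$, $0\le n<3$. Let $V$ be the matter potential and $\kappa=2VL/(3-n)<1$. Then (a) the integrated genuine component lies between $[R-\bar R\mp\kappa(R+\bar R)]/(1-\kappa^2)$, and (b) CP conservation implies $|R-\bar R|\le\kappa(R+\bar R)$. Both statements hold to all orders in $V$, for any masses, ordering, mixings and number of states. In this generality the coefficient of $VL$ is optimal, and knowledge of the full spectral shapes cannot narrow the interval by more than $O(\kappa^3)$ in the worst case. Sterile neutrinos and varying density are also treated. At the T2HK baseline and for $n=1$, matter can fake an asymmetry of at most 15%, while three-flavor mixing gives up to about 30%.

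## 1. Introduction

Neutrinos of energy $E$ crossing matter evolve with the Hamiltonian [1]

$$
H=\frac{M}{2E}+VW,\qquad M=U\,\mathrm{diag}(m_1^2,\dots,m_d^2)\,U^\dagger , \tag{1}
$$

where $U$ is the mixing matrix, $V=\sqrt2G_FN_e$, and $W$ is the projector on $\nu_e$. Antineutrinos follow from $M\to M^*$ and $V\to-V$. The first replacement is the source of genuine CP violation. The second produces a fake asymmetry even when $M$ is real. A direct observation of leptonic CP violation at T2HK or DUNE has to tell the two apart.

Bernabéu and Segarra [2–4] showed that, for any number $d$ of states, the asymmetry $P-\bar P$ is the sum of a genuine term $A^{\rm T}$, odd in $L$, and a matter-induced term $A^{\rm CPT}$, even in $L$. To use this at a fixed baseline they turn to a three-flavor expansion. At T2HK they subtract the computed $A^{\rm CPT}$, which requires the mass ordering and the mixing parameters. At DUNE they locate a "magic" energy, 0.92 GeV, where its leading approximation vanishes. The earlier single-detector method of Arafune, Koike and Sato [5] also rests on three flavors and on first order in $V$.

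The model-independent tests proposed since then use several baselines. The T-violation test of Schwetz and Segarra [6] needs three long baselines, later reduced to two [7]. Cheng, Kelly, Knobbe and Machado [8] cancel matter effects to first order in $VL$ by combining DUNE and T2HK at equal $L/E$, and regard more than one baseline as necessary.

In this work we show that one baseline is enough when the matter potential is the standard one. It is well known that $VL$ sets the size of matter effects [9]. Our result is an exact bound on their *relative* size, with the best constant and with no input on $M$. It turns the decomposition of [2] into a statement about measured spectra without giving up its generality.

Section 2 states and proves the theorem, shows that it is optimal, and extends it to varying density. Section 3 gives its consequences for accelerator experiments, and Section 4 concludes.

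## 2. Single-Baseline Disentanglement Theorem

We allow $M$ to be any Hermitian matrix. We allow $W$ to be any flavor-diagonal matrix with $0\le W\le1$ and $W|\mu\rangle=0$, and we define

$$
P(M,V)=\langle\psi|W|\psi\rangle,\qquad |\psi\rangle=e^{-iHL}|\mu\rangle .
$$

For the Hamiltonian of [2–4], $W=|e\rangle\langle e|$ and $P=P_{\mu e}$. Light sterile neutrinos add $\xi=N_n/2N_e\simeq1/2$ times the sterile projector to $W$. Then $P=P_{\mu e}+\xi P_{\mu s}$, where $P_{\mu s}$ is the total loss of active flux seen in neutral currents.

An experiment measures $P(M,V)$ and $\bar P=P(M^*,-V)$. Complex conjugation of $\psi$ shows that $L\to-L$ has the same effect as $M\to M^*$. The $L$-odd and $L$-even components of [2] are therefore

$$
\begin{aligned}
A^{\rm T}&=\tfrac12\left[P(M,V)+P(M,-V)\right]-\tfrac12\left[P(M^*,V)+P(M^*,-V)\right],\\
A^{\rm CPT}&=\tfrac12\left[P(M,V)-P(M,-V)\right]+\tfrac12\left[P(M^*,V)-P(M^*,-V)\right].
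\end{aligned}\tag{2}
$$

Two of these four probabilities are not measured. The theorem bounds them by the other two after integration over energy. For a weight $w(E)\ge0$ we write $\langle X\rangle=\int_0^\infty wX\,dE$, and we assume that $R=\langle P\rangle$ and $\bar R=\langle\bar P\rangle$ are finite.

**Theorem.** *Let $0\le n<3$, let $E^nw(E)$ be non-decreasing, and let $V\geq0$ be constant with*

$$
\kappa\equiv\frac{2VL}{3-n}<1 .
$$

*Then, for every $M$ of every dimension,*

$$
(1-\kappa)\,\langle P(M,\pm V)\rangle\le(1+\kappa)\,\langle P(M,\mp V)\rangle . \tag{3}
$$

*The genuine component satisfies*

$$
\frac{R}{1+\kappa}-\frac{\bar R}{1-\kappa}\;\le\;\langle A^{\rm T}\rangle\;\le\;\frac{R}{1-\kappa}-\frac{\bar R}{1+\kappa}, \tag{4}
$$

*and, if CP is conserved,*

$$
|R-\bar R|\le\kappa\,(R+\bar R). \tag{5}
$$

Only (3) needs work. It places $\frac12\langle P(M,V)+P(M,-V)\rangle$ between $R/(1+\kappa)$ and $R/(1-\kappa)$. The same holds for $M^*$ with $\bar R$, and (2) then gives (4). If CP is conserved, $M$ is real after a rephasing of the flavors. Then $A^{\rm T}=0$, and (4) becomes (5).

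### 2.1 Matter effects as an average over energy

The idea is that the vacuum amplitude at a fraction $u$ of the baseline equals the vacuum amplitude at the detector at the higher energy $E/u$. Forward scattering along the path thus acts as an average over the spectrum.

Inequality (3) is linear in $w$. Every allowed weight is, almost everywhere, an increasing limit of positive combinations of the threshold weights $E^{-n}\theta(E-E_0)$. It is enough to treat one of these. Set

$$
s=\frac{L}{2E},\quad s_0=\frac{L}{2E_0},\quad v=VL,\quad c=\frac{3-n}{2}\in\left(0,\tfrac32\right],
$$

so that $\kappa=v/c$. Let $\mathcal H$ be the Hilbert space of $\mathbb C^d$-valued functions with norm

$$
\|x\|^2=\int_0^{s_0}|x(s)|^2s^{1-2c}\,ds
$$

and inner product $(\cdot,\cdot)$, antilinear in its first entry. The amplitude

$$
\phi_v(s)=W^{1/2}e^{-i(sM+vW)}|\mu\rangle
$$

obeys $|\phi_v(s)|\le s\|M\|$ because $W|\mu\rangle=0$, so it belongs to $\mathcal H$. Up to a common factor, $\langle P(M,\pm V)\rangle=\|\phi_{\pm v}\|^2$. We call $a=\phi_0$ the vacuum amplitude.

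For $0<u\le1$ define the dilation $(D_ux)(s)=x(us)$. Regard $s^{1-c}x(s)$ as a function of $\ln s$, extended by zero for $s>s_0$. This embeds $\mathcal H$ isometrically in $L^2(\mathbb R)$, where $D_u$ becomes $u^{c-1}$ times a translation, followed by restriction to $s<s_0$. Hence

$$
\|D_u\|\le u^{c-1}. \tag{6}
$$

Also, for bounded $k(u)$, the operator $\int_0^1k(u)D_u\,du$ is the compression to $\mathcal H$ of the Fourier multiplier

$$
\hat k(\tau)=\int_0^1k(u)\,u^{c-1+i\tau}\,du . \tag{7}
$$

For Hardy's averaging operator $C=c\int_0^1D_u\,du$ the multiplier is $c/(c+i\tau)$, which lies on the circle $|2z-1|=1$. Thus $\|2C-1\|\le1$, a weighted form of a classical fact [10]. In particular $\|C\|\le1$. Expanding $\|(2C-1)x\|^2$ and $\|(2C^\dagger-1)x\|^2$ gives

$$
\|Cx\|^2\le{\rm Re}\,(x,Cx),\qquad \|C^\dagger x\|^2\le{\rm Re}\,(x,Cx). \tag{8}
$$

The masses and mixings will enter only through $a$ and the contraction

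$$
(Bx)(s)=e^{isM}W^{1/2}x(s).
$$

Indeed, Duhamel's formula

$$
e^{-i(sM+vW)}=e^{-isM}-iv\int_0^1e^{-i(1-u)sM}\,W\,e^{-iu(sM+vW)}\,du
$$

reads $\phi_v=a-iv\int_0^1B^\dagger D_uB\,\phi_{uv}\,du$. The Dyson series is therefore

$$
\phi_v=\sum_{k\ge0}(-iv)^ka_k,\qquad a_0=a,\qquad a_{k+1}=B^\dagger\!\int_0^1u^kD_u\,du\;Ba_k . \tag{9}
$$

Write $(c)_k=c(c+1)\cdots(c+k-1)$ and $h=c\|a_1\|=\|B^\dagger CBa\|$. By (6), $\|a_{k+1}\|\le\|a_k\|/(c+k)$, so

$$
\|a_k\|\le h/(c)_k\qquad(k\ge1), \tag{10}
$$

and the series converges in $\mathcal H$ for all $v$.

We also need its remainder. Applying Duhamel's formula twice, now with the full propagator on the left, gives

$$
\phi_v(s)-a(s)+iva_1(s)=-v^2\int_0^1u\,W^{1/2}e^{-i(1-u)(sM+vW)}W^{1/2}a_1(us)\,du .
$$

The matrix in the integrand has norm at most 1. With (6) and $c\le3/2$,

$$
\|\phi_v-a+iva_1\|\le\frac{v^2\|a_1\|}{c+1}=\frac{c}{c+1}\,\kappa^2h\le0.6\,\kappa^2h . \tag{11}
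$$

### 2.2 The bound to all orders

Split the amplitude by its parity in $v$:

$$
\phi_{\pm v}=f\mp ig,\qquad f=\sum_{j\ge0}(-v^2)^ja_{2j},\qquad g=v\sum_{j\ge0}(-v^2)^ja_{2j+1}.
$$

Since $\|\phi_{\pm v}\|^2=\|f\|^2+\|g\|^2\pm2\,{\rm Im}\,(f,g)$, inequality (3) says

$$
2\,|{\rm Im}\,(f,g)|\le\kappa\left(\|f\|^2+\|g\|^2\right). \tag{12}
$$

This is trivial if $v=0$ or $f=0$. Otherwise rescale the norm so that $\|f\|=1$, and put $r=(f,g)$. As $\|g\|\ge|r|$, it suffices to prove $2|{\rm Im}\,r|\le\kappa(1+|r|^2)$. With $y=\kappa^2$ and $\omega=\sqrt{1-y}$, this is equivalent to

$$
|\kappa r\mp i|\ge\omega\quad\text{for both signs.} \tag{13}
$$

We first show that $r/\kappa$ lies close to the disc $|2z-1|\le1$, and then check (13) by plane geometry.

*Locating $r$.* Because $D_uD_t=D_{ut}$, exchanging the order of integration gives

$$
\int_0^1(1-u^k)D_u\,du=\frac1c\,C\,Q_k,\qquad Q_k=k\int_0^1t^kD_t\,dt,\qquad\|Q_k\|\le\frac{k}{c+k}.
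$$

Inserting this in (9),

$$
g=\kappa B^\dagger C\,(Bf-\rho),\qquad \rho=\sum_{j\ge1}(-v^2)^jQ_{2j}Ba_{2j}. \tag{14}
$$

By (10), $\|\rho\|\le h\sum_{j\ge1}2j\,v^{2j}/(c)_{2j+1}$. The first term of this sum is

$$
\frac{2c\,y}{(c+1)(c+2)}\le(6-4\sqrt2)\,y .
$$

Since $v<c\le3/2$, the ratio of consecutive terms is at most $2c^2/[(c+3)(c+4)]\le2/11$. Therefore

$$
\|\rho\|\le\tfrac{11}{9}(6-4\sqrt2)\,yh\le0.42\,yh . \tag{15}
$$

Let $z=p+iq=(Bf,CBf)$. By (8), both $\|CBf\|$ and $\|C^\dagger Bf\|$ are at most $\sqrt p$. The Cauchy–Schwarz inequality then gives $p^2+q^2\le p$.

Averaging (11) over $\pm v$ gives $\|f-a\|\le0.6\,yh$. Hence

$$
h\le\|CBf\|+\|a-f\|\le\sqrt p+0.6\,yh .
$$

Now take the inner product of (14) with $f$. With $\epsilon=-(C^\dagger Bf,\rho)$, the last inequality and (15) yield

$$
r=\kappa(z+\epsilon),\qquad|\epsilon|\le\beta yp,\qquad\beta=\frac{0.42}{1-0.6y}=\frac{2.1}{2+3\omega^2}. \tag{16}
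$$

*Checking (13).* By (16) it is enough to show that $|yz\mp i|\ge\omega+\beta y^2p$. Put $q_0=\sqrt{p-p^2}$. Then $|q|\le q_0\le\frac12$, and

$$
2q_0=\sqrt{1-(2p-1)^2}\le1-\tfrac12(2p-1)^2 .
$$

Using also $y\ge y^2$,

$$
|yz\mp i|^2\ge y^2p^2+(1-yq_0)^2=1-2yq_0+y^2p\ge\omega^2+y^2\left(2p^2-p+\tfrac12\right).
$$

The right side is at least $(\omega+\beta y^2p)^2$ provided that

$$
(2-\beta^2y^2)\,p^2-(1+2\beta\omega)\,p+\tfrac12\ge0 .
$$

This quadratic is positive at $p=0$. It has no real root if $\Lambda\equiv4-2\beta^2y^2-(1+2\beta\omega)^2$ is positive. Substituting $\beta$ and $y=1-\omega^2$ gives the exact identity

$$
(2+3\omega^2)^2\Lambda=\left(3.18-16.8\,\omega+24\,\omega^2\right)+\omega^2\left(12-25.2\,\omega+18.18\,\omega^2\right).
$$

The discriminants of the two brackets are $282.24-305.28<0$ and $635.04-872.64<0$. Both brackets are therefore positive, and $\Lambda>0$. This proves (13) and the theorem. ∎

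### 2.3 Optimality

Take $W=|e\rangle\langle e|$, so that amplitudes are scalar functions, and fix a threshold weight. Define the bounded operators

$$
\Phi_\pm=1\mp iv\int_0^1e^{\mp iv(1-u)}D_u\,du .
$$

**Lemma.** *For any scalar functions $a,\bar a\in\mathcal H$ there is a sequence of matrices $M$ whose amplitudes $\phi_{\pm v}$, after a common rescaling, converge in $\mathcal H$ to $\Phi_\pm a$, while those of $M^*$ converge to $\Phi_\pm\bar a$. If $a=\bar a$, the matrices can be taken real.*

*Proof.* By density we may take $a$ and $\bar a$ smooth, with compact support in $(0,s_0)$. For $0\le t\le s_0$ set $\gamma(t)=ia'(t)$ and $\gamma(-t)=[i\bar a'(t)]^*$. The Fourier sums

$$
\gamma_K(t)=\sum_{|k|\le K}b_ke^{-i\pi kt/s_0}
$$

converge uniformly to $\gamma$, and the $b_k$ are real if $a=\bar a$. In a real orthonormal basis $|e\rangle,|k\rangle$, choose

$$
|\mu\rangle=\frac{\sum_k|k\rangle}{\sqrt{2K+1}},\qquad
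M=\sum_k\frac{\pi k}{s_0}|k\rangle\langle k|+\varepsilon\sqrt{2K+1}\sum_k\big(b_k|e\rangle\langle k|+{\rm h.c.}\big).
$$

Adding a multiple of the identity makes $M$ positive and changes no probability. Expanding in $\varepsilon$,

$$
\varepsilon^{-1}\phi_{\pm v}(s)=-is\int_0^1e^{\mp iv(1-u)}\gamma_K(us)\,du+O(\varepsilon s^2).
$$

Let $\varepsilon\to0$ and then $K\to\infty$. The errors are uniformly $o(1)\,s$, so they vanish in $\mathcal H$. Integration by parts identifies the limit as $\Phi_\pm a$. For $M^*$, the function $\gamma_K(t)$ is replaced by $\gamma_K(-t)^*$, which gives $\Phi_\pm\bar a$. ∎

The powers $s^z$ with ${\rm Re}\,z>c-1$ lie in $\mathcal H$ and are eigenfunctions:

$$
\Phi_\pm s^z=m_\pm(z)\,s^z,\qquad m_\pm(z)=\sum_{j\ge0}\frac{(\mp iv)^j}{(z+1)_j}.
$$

The integral defining $\Phi_\pm$ shows that $|m_\pm-1|\le\kappa<1$ for ${\rm Re}\,z\ge c-1$. The corresponding asymmetry is odd in $v$ and equals

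$$
\chi(z)=\frac{|m_+|^2-|m_-|^2}{|m_+|^2+|m_-|^2}=2v\,{\rm Im}\frac{1}{z+1}+O(v^3).
$$

At the boundary point $z=c-1-ic$ it takes the value

$$
\kappa_0=\kappa+O(\kappa^3). \tag{17}
$$

For $n=1$, for example, $\kappa_0=\kappa-\frac3{10}\kappa^3+O(\kappa^5)$. The choice $a=\bar a=s^z$ gives CP-conserving models with asymmetry arbitrarily close to $\kappa_0$. **The coefficient $2/(3-n)$ in (5) cannot be lowered.**

The spectral shapes do not help either. Given $0<\kappa'<\kappa_0$, choose $x>c-1$ with $\chi(x-ic)\ge\kappa'$. Since $\chi(z^*)=-\chi(z)$, the function $\chi$ takes every value in $[-\kappa',\kappa']$ on the line ${\rm Re}\,z=x$. On this line take

$$
a=\frac{\lambda\,s^z}{|m_+(z)|},\qquad\bar a=\frac{\bar\lambda\,s^z}{|m_-(z)|},
$$

with any $\lambda,\bar\lambda>0$. The limiting measured spectra are $\lambda^2s^{2x}$ and $\bar\lambda^2s^{2x}$, independently of ${\rm Im}\,z$. Yet (2) gives

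$$
\langle A^{\rm T}\rangle=\frac{R}{1+\chi(z)}-\frac{\bar R}{1-\chi(z)} .
$$

Thus, for every ratio $R/\bar R$, models whose normalized spectra agree to arbitrary accuracy have genuine components that fill the interval (4) with $\kappa'$ in place of $\kappa$. **No analysis of the shapes and ratio of the two spectra can guarantee a narrower interval, up to $O(\kappa^3)$.**

These extremal models have the form (1), with many weakly mixed states. They establish optimality in the generality of the theorem, and are not meant to be realistic. For exactly three flavors and $n=1$, the best coefficient of $VL$ lies between 0.58 (see Section 3.1) and 1. We do not determine it.

### 2.4 Varying density

Let the potential be $V(x)W$, with $V$ bounded, and put $v(u)=L\,V(uL)$. We keep (2) as the definition of the components. For an asymmetric profile $A^{\rm T}$ is no longer the T-odd part [11], but it still vanishes when CP is conserved. Define

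$$
\sigma=\sup_\tau\left|\int_0^1v(u)\,u^{c-1}\sin(\tau\ln u)\,du\right|,\qquad
\eta_k=\int_0^1|v(u)|\,u^{c-1}\frac{F(u)^k}{k!}\,du,
$$

where $F(u)=\int_u^1|v(t)|\,dt$.

**Proposition.** *If $\eta_1<1$, then (3)–(5) hold with*

$$
\kappa=\frac{2(\sigma+\eta_2+\eta_0\eta_1)}{(1-\eta_1)^2}, \tag{18}
$$

*whenever this is below 1. The leading term $2\sigma$ is optimal for each profile.*

*Proof.* Let $S_\theta(u)$ be the propagator from $uL$ to $L$ in the potential $\theta V$, and set $G_\theta=W^{1/2}S_\theta W^{1/2}$. Duhamel's formula gives

$$
\phi_\pm(s)=a(s)\mp i\int_0^1v(u)\,G_{\pm1}(u)\,a(us)\,du .
$$

Differentiating the propagator and using unitarity, $\|\partial_\theta^kG_\theta\|\le F^k$. Hence

$$
\|\tfrac12(G_1-G_{-1})\|\le F,\qquad\|\tfrac12(G_1+G_{-1})-G_0\|\le F^2/2 .
$$

Write $\phi_\pm=f\mp ig$ as before, and let $T=B^\dagger\int_0^1v(u)D_u\,du\,B$. By (6),

$$
\|f-a\|\le\eta_1\|a\|,\qquad\|g\|\le\eta_0\|a\|,\qquad\|g-Ta\|\le\eta_2\|a\| .
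$$

By (7), $|{\rm Im}\,(a,Ta)|\le\sigma\|a\|^2$. It follows that $|{\rm Im}\,(f,g)|\le(\sigma+\eta_2+\eta_0\eta_1)\|a\|^2$, while $\|f\|\ge(1-\eta_1)\|a\|$. This gives (12) with the constant (18).

For optimality, the Lemma holds with the kernel $v\,e^{\mp iv(1-u)}$ replaced by $v(u)\exp(\mp i\int_u^1v)$. Then $\chi(z)=2\,{\rm Im}\int_0^1v(u)u^z\,du+O(v^3)$. The leading term comes arbitrarily close to $2\sigma$ as ${\rm Re}\,z$ decreases to $c-1$. ∎

## 3. Signatures at Accelerator Experiments

We take densities of 2.6 g/cm³ over 295 km for T2HK and 2.85 g/cm³ over 1300 km for DUNE, with electron fraction 1/2. The theorem then gives the following limits on the fake asymmetry.

| Baseline | $n=0$ (weight $dE$) | $n=1$ (weight $dE/E$) | $n=2$ (flat in $L/E$) |
|---|---|---|---|
| T2HK | 0.10 | 0.15 | 0.30 |
| DUNE | 0.48 | 0.72 | none |

For any T2HK profile that stays within 10% of the nominal density, and for $n=1$, we have $\sigma\le0.089$, $\eta_0\le0.164$, $\eta_1\le0.0134$ and $\eta_2\le0.0008$. Equation (18) then gives $\kappa\le0.19$.

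### 3.1 Direct test of CP violation

To see whether (5) can be violated in nature, we use three-flavor mixing as a benchmark. The approximations below serve only to estimate the signal, and the test itself does not depend on them.

Let $\Delta=|\Delta m^2_{31}|L/4E$ and $\alpha=\Delta m^2_{21}/|\Delta m^2_{31}|$. The leading-order expressions [3, 12] are

$$
\begin{aligned}
A^{\rm T}&\simeq-16\,\alpha J_r\sin\delta\;\Delta\sin^2\Delta,\\
A^{\rm CPT}&\simeq8v\left(\frac{\sin\Delta}{\Delta}-\cos\Delta\right)\left(\pm S\sin\Delta+\alpha J_r\cos\delta\;\Delta\cos\Delta\right),\\
P+\bar P&\simeq8S\sin^2\Delta\pm8\alpha J_r\cos\delta\;\Delta\sin2\Delta+2S'\alpha^2\Delta^2 ,
\end{aligned}
$$

with the upper sign for normal ordering. The parameter values used in [4] give $\alpha=0.0302$ and

$$
S=c_{13}^2s_{13}^2s_{23}^2=0.0116,\quad S'=c_{23}^2\sin^22\theta_{12}=0.391,\quad J_r=c_{12}s_{12}c_{23}s_{23}c_{13}^2s_{13}=0.0334 .
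$$

Take $n=1$ and place the threshold at the $k$-th oscillation node, $\Delta=k\pi$. In terms of the sine integral ${\rm Si}$ and ${\rm Cin}(x)=\int_0^x(1-\cos t)\,dt/t$,

$$
\frac{R-\bar R}{R+\bar R}\simeq\frac{-8\pi k\,\alpha J_r\sin\delta\pm4vS\,{\rm Si}(2\pi k)+4v\alpha J_r\cos\delta\,[{\rm Si}(2\pi k)-\pi k]}{4S\,{\rm Cin}(2\pi k)+S'(\pi k\alpha)^2}. \tag{19}
$$

For $\alpha\to0$, small $\theta_{13}$ and $k=1$, the slope in $v$ is ${\rm Si}(2\pi)/{\rm Cin}(2\pi)=0.58$. This is the three-flavor lower bound quoted in Section 2.3.

At T2HK, (19) becomes

$$
\frac{R-\bar R}{R+\bar R}\simeq
\begin{cases}
-0.22\sin\delta\pm0.08-0.01\cos\delta, & E>0.30\ {\rm GeV},\\
-0.32\sin\delta\pm0.06-0.02\cos\delta, & E>0.15\ {\rm GeV}.
\end{cases}
$$

For $\delta=-\pi/2$ and normal ordering the first line gives 0.30, twice the limit. With the lower threshold, maximal CP violation of either sign exceeds the limit for both orderings. Such a measurement would prove $\langle A^{\rm T}\rangle\ne0$ and fix its sign, with no knowledge of the ordering or of any oscillation parameter. These are statements about probabilities, and we do not estimate statistical significance.

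At DUNE the same estimate stays below $\kappa=0.72$. The test is therefore one for medium baselines.

### 3.2 Finite energy windows and the magic energy

The weights in the theorem extend to arbitrarily high energy, where a beam has little flux. An upper bound on this tail is sufficient. Write a window $E_0<E<E_1$ as the difference of two threshold weights and apply (5) to each. CP conservation then implies

$$
\left|\frac{R-\bar R}{R+\bar R}\right|_{\rm window}\le\kappa\,(1+2t),\qquad t=\frac{(R+\bar R)_{E>E_1}}{(R+\bar R)_{\rm window}} . \tag{20}
$$

Consider the T2HK window 0.30–1.2 GeV with $n=1$. The benchmark with $\delta=-\pi/2$ and normal ordering gives an asymmetry of 0.35 and $t=0.29$. Inequality (20) is violated as soon as one knows that $t<0.68$. The tail thus needs to be bounded only to within a factor of two.

Some information on the tail is unavoidable. Take $v>0$, put $s_1=L/2E_1$, and choose $a=\bar a$ in the Lemma to be smooth with compact support in $(0,s_1)$. Inside the window,

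$$
(\Phi_\pm a)(s)=\mp i\,\frac vs\,e^{\mp iv}\,\hat a(\pm v/s),\qquad\hat a(\lambda)=\int e^{i\lambda t}a(t)\,dt .
$$

Neutrinos and antineutrinos sample $\hat a$ on two disjoint compact intervals. The functions $\hat a$ are dense among the continuous functions on their union. Indeed, a measure there that annihilates all of them has an entire Fourier transform vanishing on $(0,s_1)$, and so is zero.

Hence CP-conserving models approximate *any* pair of continuous spectra on a bounded window, up to a common normalization. In particular, no energy bin has a relative asymmetry that is free of matter effects for all $M$. The magic energy of [2–4] is a property of the three-flavor spectrum, whereas (4) and (20) hold in general.

## 4. Conclusions

We have proved that the genuine component of the CP asymmetry can be bounded on both sides from the appearance spectra at one baseline. The interval (4) is valid to all orders in the matter potential and for any number of states. Its half-width is set by $\kappa=2VL/(3-n)$, and in this generality it is optimal up to terms of third order.

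Compared with the subtraction proposed for T2HK in [3, 4], the result needs no mass ordering, no mixing parameters and no perturbative expansion. Compared with the tests of [6–8], it needs no second baseline.

The theorem assumes a matter potential of the form stated in Section 2. It does not cover flavor-changing non-standard interactions, which the combination of [8] removes at first order. It also requires a bound on the high-energy tail and, if sterile neutrinos are present, the neutral-current deficit. Under these conditions, an asymmetry of the logarithmically weighted rates above 15% at the T2HK baseline and nominal density cannot be produced by matter, and is direct evidence of CP violation in the lepton sector.
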